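\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\let\al\alpha \let\de\delta \let\eps\varepsilon \let\la\lambda
\let\phi\varphi \let\Ga\Gamma \let\Th\Theta \let\si\sigma
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\n}{\mathfrak n}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathsf N}

\begin{document}

\title[ABJM Bethe ansatz equations]
{Black hole solution of the ABJM Bethe ansatz equations
and the Bobev--Hong--Reys formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bethe ansatz equations of the $U(N)_k\times U(N)_{-k}$ ABJM
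theory. For all $N$, $k$ and all positive chemical potentials
$\Delta_1,\dots,\Delta_4$ we construct the solution associated with
AdS$_4$ black holes. For $\Delta_1\ne\Delta_2$, $\Delta_3\ne\Delta_4$ we
find this solution up to errors $O(e^{-c\sqrt N})$ and prove the all-order
formula for its contribution to the topologically twisted index,
conjectured by Bobev, Hong and Reys.
\end{abstract}

\maketitle

\noindent
Keywords: Bethe ansatz equations, topologically twisted index,
Wiener--Hopf determinants

{\small\tableofcontents}

\section{Introduction}

The topologically twisted index of a three-dimensional supersymmetric
gauge theory is a sum over solutions of a system of Bethe ansatz equations,
see \cite{BZ}. For the ABJM theory \cite{ABJM} of rank $N$ and level
$k\ge1$ the system is
\begin{equation}\label{bae}
z_j^k\prod_{l=1}^N D_{jl}=1,\quad
\tilde z_l^k\prod_{j=1}^N D_{jl}=1,\quad
D_{jl}=\frac{(1-y_3\tilde z_l/z_j)(1-y_4\tilde z_l/z_j)}
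{(1-y_1^{-1}\tilde z_l/z_j)(1-y_2^{-1}\tilde z_l/z_j)} .
\end{equation}
Here $y_a=e^{\pi i\Delta_a}$, and the chemical potentials $\Delta_a$ are
positive numbers with sum $2$. Let $\n_1,\dots,\n_4$ be real numbers with
sum $2$. The contribution $Z$ of a solution to the index on
$S^1\times S^2$ has the modulus
\begin{equation}\label{Z}
|Z|=\frac1{|\det\mathbb B|}\,
\frac{\prod_j|z_j\tilde z_j|^N\prod_{j\ne l}|1-z_j/z_l|\,|1-\tilde z_j/\tilde z_l|}
{\prod_{j,l}\prod_{a=1,2}|\tilde z_l-y_az_j|^{1-\n_a}
\prod_{a=3,4}|z_j-y_a\tilde z_l|^{1-\n_a}},
\end{equation}
where $\mathbb B$ is the Jacobi matrix of the left-hand sides of
\eqref{bae} with respect to $\log z_j,\log\tilde z_l$.

In \cite{BHZ} Benini, Hristov and Zaffaroni found, by a formal continuum
limit and numerically, a solution with $\log|Z|$ of order $N^{3/2}$. It
reproduces the entropy of static supersymmetric black holes in AdS$_4$.
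The logarithmic correction was found numerically in \cite{LPRZ}. From
high precision computations Bobev, Hong and Reys \cite{BHR1,BHR2}
inferred that for this solution
\begin{equation}\label{BHR}
\begin{split}
\log|Z|={}&-\frac{\pi\sqrt{2k\Delta_1\Delta_2\Delta_3\Delta_4}}3
\sum_{a=1}^4\frac{\n_a}{\Delta_a}
\Big(\hat N^{3/2}-\frac{\mathfrak c_a}k\hat N^{1/2}\Big)\\
&-\frac12\log\hat N+f_0+O(e^{-c\sqrt N}),
\end{split}
\end{equation}
where $f_0$ and $c>0$ do not depend on $N$, and
\[
\hat N=N-\frac k{24}+\frac1{12k}\sum_a\frac1{\Delta_a},\qquad
\mathfrak c_a=\frac{\prod_{b\ne a}(\Delta_a+\Delta_b)}
{8\Delta_1\Delta_2\Delta_3\Delta_4}\sum_{b\ne a}\Delta_b .
\]

Closed expressions for $f_0$ and for some exponentially small terms were
recently proposed in \cite{Hong,Ho1,Ho2}. In \cite{BCHR} the index was
related to the conjectural Airy formula for the squashed sphere, and in
\cite{BG} it was computed by localization in M-theory. We know of no
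derivation of \eqref{BHR} from equations \eqref{bae}, and of no proof
that the solution exists for all $N$.

In this paper we construct the solution for all $N,k,\Delta$, see Theorem
\ref{exist}. We prove \eqref{BHR} for all $k$ and $\n$ provided that
$\Delta_1\ne\Delta_2$ and $\Delta_3\ne\Delta_4$, see Theorem \ref{main}.
The two excluded hyperplanes contain the superconformal point
$\Delta_a=1/2$, and we do not prove \eqref{BHR} there. We do not evaluate
$f_0$, and we do not compare this solution with the other solutions of
\eqref{bae}.

The roots are complex, so the convexity argument of Yang and Yang
\cite{YY} does not apply directly. However, the logarithmic form of
\eqref{bae} is a monotone map on a product of strips. This gives
uniqueness and shows that an approximate solution is close to the true
one. We glue an approximate solution from four local models, one for each
$\Delta_a$. The counting function of the roots is then a sum of four
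terms. Each term tends to a quadratic polynomial, and the condition that
these polynomials add up to $N$ produces the shifted rank $\hat N$.

We use several known tools. Sums over roots are converted into contour
integrals as in \cite{KBP,DV}. One local model is an equation of
thermodynamic Bethe ansatz type. We solve it by contraction, cf.\
\cite{FKS}, and use the dilogarithm argument of \cite{Z}. The Jacobian is
treated by Wiener--Hopf factorization, as in the Kac--Akhiezer formula,
see \cite{BS}.

The plan is the following. Section \ref{S2} contains the existence
theorem and the statement of the main result. The local models are solved
in Section \ref{S3} and glued in Section \ref{S4}. The Jacobian is
computed in Section \ref{S5}, and the index in Section \ref{S6}.

\section{Black hole solution}\label{S2}

\subsection{Logarithmic form of the equations}
Put $\de_a=\pi\Delta_a$ and $(\eps_a)=(-1,-1,1,1)$. We may assume that
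$\de_1\le\de_2$ and $\de_3\le\de_4$. The function
\[
D(w)=\prod_a(1-e^{w-i\eps_a\de_a})^{\eps_a}
\]
equals $D_{jl}$ at $e^w=z_j/\tilde z_l$. It has no zeros or poles in the
strip $-\de_1<\im w<\de_3$. In this strip let $E=\frac1{2\pi i}\log D$
with $E(-\infty)=0$. Let $K=E'$, a meromorphic function on $\mathbb C$.
We have
\begin{equation}\label{conj}
E(w)+\overline{E(-\bar w)}=1,\qquad \overline{K(w)}=K(-\bar w),
\end{equation}
and $K(w)=O(e^{-|\re w|})$ for large $|\re w|$.

\begin{lem}\label{pos}
We have $\re K>0$ in the strip. If $\de_1<\de_2$ and $\de_3<\de_4$, then
$\re K$ has a positive lower bound on every bounded part of the strip.
\end{lem}

\begin{proof}
Put $P(\theta)=\sin\theta/(\cosh x-\cos\theta)$. Then
$4\pi\re K(x+iv)=\sum_aP(\de_a-\eps_av)$, and the four angles are positive
with sum $2\pi$. For $0<\al<2\pi$ the function
$P(\theta)+P(\al-\theta)-P(\al)$ is harmonic in $(x,\theta)$,
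$0<\theta<\al$. It vanishes at infinity and on the boundary, except at two
points where it has the singularity of a Poisson kernel. Hence it is
positive. Apply this to the first two angles and to the last two, and use
$P(\al)+P(2\pi-\al)=0$. This proves the first statement.

The same inequality shows that the sum of $P$ over three positive angles
with sum $2\pi$ is positive. In the second statement only one angle tends
to zero at the boundary, and its term is nonnegative.
\end{proof}

Let $\mathbb S$ be the strip $-\de_1/2<\im t<\de_3/2$. For
$(t_1,\dots,t_N)\in\mathbb S^N$ consider the equations
\begin{equation}\label{log}
B(t_j)=j-\frac12,\quad j=1,\dots,N,\qquad
B(t):=\frac{kt}{2\pi i}+\sum_{l=1}^NE(t-\bar t_l).
\end{equation}
By \eqref{conj} a solution of \eqref{log} gives the solution
$z_j=e^{t_j+\pi i/k}$, $\tilde z_j=e^{\bar t_j+\pi i/k}$ of \eqref{bae}.
The $t_j$ are distinct, and $|\det\mathbb B|=(2\pi)^{2N}|\det H|$, where
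\[
H=\begin{pmatrix}\diag B'(t_j)&-(K_{jl})\\
-(K_{jl})^T&\diag\overline{B'(t_j)}\end{pmatrix},\qquad
K_{jl}=K(t_j-\bar t_l).
\]
The {\it reflection} $t_j\mapsto-t_{N+1-j}$, together with the exchange of
the indices $(1,2)$ and $(3,4)$ in $\de$ and $\n$, preserves \eqref{log}
and $|Z|$. Objects built from the reflected parameters are marked by
$\vee$.

\subsection{Existence and uniqueness}

\begin{thm}\label{exist}
For all $N,k,\Delta$ system \eqref{log} has exactly one solution in
$\mathbb S^N$. For this solution $\det\mathbb B\ne0$.
\end{thm}

\begin{proof}
At any point of $\mathbb S^N$ and for $U=(u,\tilde u)\in\mathbb C^{2N}$
we have
\begin{equation}\label{diss}
\re\langle HU,U\rangle=\sum_{j,l}\re K_{jl}\,|u_j-\tilde u_l|^2 .
\end{equation}
If $HU=0$, then all coordinates of $U$ are equal, and the first row gives
$ku_1=0$. So $H+r$ is invertible for all $r\ge0$. The differential of the
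map $F:(t_j)\mapsto(B(t_j))$ is the restriction of $H$ to the real
subspace $\tilde u=\bar u$. Hence
\begin{equation}\label{mono}
\re\langle F(t+u)-F(t),u\rangle
=\frac12\int_0^1\sum_{j,l}\re K_{jl}\big|_{t+\theta u}\,
|u_j-\bar u_l|^2\,d\theta .
\end{equation}
Thus two solutions differ by a common real shift. A nonzero shift changes
$F$, so the solution is unique.

Consider the equations $F_j(t)+rt_j=j-\frac12$. For large $r$ they have a
solution near $0$. It continues to $r=0$ if solutions with bounded $r\ge0$
stay in a compact subset of $\mathbb S^N$. Write $t_j=x_j+iv_j$. The
imaginary parts of the equations are
\begin{equation}\label{imeq}
kx_j+\sum_l\log|D(t_j-\bar t_l)|=2\pi rv_j .
\end{equation}

Suppose that $\max x_j\to+\infty$ along a sequence of solutions. Pass to a
subsequence for which $\max x_l-x_j$ is bounded for $j$ in a set $J$ of
$p$ indices and tends to infinity for the other $j$. For $j\in J$ some
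factor $D$ in \eqref{imeq} tends to zero, so $v_j\to\de_3/2$. By
\eqref{conj} the sum of the real parts of the left-hand sides over $J$ is
at least
\[
kp\de_3/4\pi+p^2/2+p(N-p)+o(1).
\]
But $\sum_J(j-\frac12)\le pN-p^2/2$, a contradiction. Together with
reflection this shows that the $x_j$ are bounded.

If now $v_j\to\de_3/2$, then the term $l=j$ of \eqref{imeq} tends to
$-\infty$ and the other terms are bounded above. This is impossible. The
other boundary line is excluded by reflection.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{main}
Let $\Delta_1\ne\Delta_2$ and $\Delta_3\ne\Delta_4$. Then for every $k$
and $\n$ the solution of Theorem \ref{exist} satisfies \eqref{BHR} as
$N\to\infty$.
\end{thm}

\begin{rem}
By Theorem \ref{roots} below, the limiting distribution of this solution
is the one found in \cite{BHZ}. For a surface of genus
$\mathfrak g\ne1$ in place of $S^2$, the contribution of a solution is
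$Z(\n/(1-\mathfrak g))^{1-\mathfrak g}$. So Theorem \ref{main} covers
these genera too.
\end{rem}

\section{Local models}\label{S3}

\subsection{Kernels and profiles}
From now on $\de_1<\de_2$ and $\de_3<\de_4$. The letters $c,C$ stand for
positive constants independent of $N$. For $a\ne b$ put
$\al_{ab}=\de_b-\eps_a\eps_b\de_a$. Thus $\al_{12}=-\al_{21}=\de_2-\de_1$,
$\al_{13}=\al_{31}=\de_1+\de_3$, and $\sum_{b\ne a}\al_{ab}=2\pi$. Define
\begin{gather}
q_a(x)=\frac{A_a}2x^2+b_a,\qquad
A_a=\frac{k\de_a}{\prod_{b\ne a}\al_{ab}},\notag\\
b_a=-\frac\pi{12k\de_a}-\frac{A_a}{48}\Big(4\pi^2-\sum_{b\ne a}\al_{ab}^2\Big)
=-\frac\pi{12k\de_a}-\frac{k\de_a}{24}\sum_{b\ne a}\frac1{\al_{ab}} .
\label{b}
\end{gather}

The {\it symbol} of $f$ is $\hat f(s)=\int f(x)e^{-sx}dx$. We write
$[\al]=2\sin(\al s/2)$. The function $\chi(x)=1/(1+e^{-x})$ has the symbol
$2\pi/[2\pi]$ for $0<\re s<1$, and
\begin{equation}\label{Kchi}
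2\pi iK(w)=\sum_a\eps_a\,\chi\big(w+i\eps_a(\pi-\de_a)\big).
\end{equation}
Let $K_\pm(x)=K(x-i\de_1\pm i0)$, and let
\[
\Th(x)=K(x-i\de_1)+K(-x-i\de_1)=\frac1{2\pi}\sum_{b\ne1}P(\al_{1b}).
\]
Formula \eqref{Kchi} gives
\begin{gather}
\hat K_-=\hat K_+-1=e^{i\al_{12}s/2}\frac{[\al_{13}][\al_{14}]}{i[2\pi]},
\qquad 1-\hat\Th=-\frac{[\al_{12}][\al_{13}][\al_{14}]}{[2\pi]},\label{symb}\\
1-\hat K(s)\hat K(-s)=-\frac{[\al_{13}][\al_{14}][\al_{23}][\al_{24}]}{[2\pi]^2}.
\label{symb0}
\end{gather}
Here we used
$[\al_{23}][\al_{24}]=[\al_{13}][\al_{14}]+[\al_{12}][2\pi]$.
By the proof of Lemma \ref{pos}, $\Th$ is a positive even probability
density. Since $\sum_b\sin\al_{1b}=4\prod_b\sin(\al_{1b}/2)>0$, we have
$\re\Th\asymp|\Th|\asymp e^{-|x|}$ in a thin strip around $\mathbb R$.

A {\it profile} is a function, holomorphic in a strip around $\mathbb R$,
which is $O(e^{-c|x|})$ at $-\infty$ and differs from a polynomial by
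$O(e^{-c|x|})$ at $+\infty$. This polynomial is its {\it polynomial part}.
The symbol of a profile continues meromorphically to a strip
$|\re s|<c$, with the only pole at $0$.

Let $\Ga$ be a smooth even exponentially decaying kernel. Let $f$ decay
exponentially at $-\infty$ and grow at most polynomially. Since $\Ga'$ is
odd,
\begin{equation}\label{vir}
\int_{-\infty}^xf\,d(\Ga*f)=-J_\Ga[f](x),\qquad
J_\Ga[f](x):=\iint_{u<x<t}\Ga'(t-u)f(t)f(u)\,dt\,du .
\end{equation}

\subsection{Edge}
Put $\kappa=k\de_1/2\pi$ and $\vartheta(x)=\int_{-\infty}^x\Th$.

\begin{lem}\label{edge}
There is a real sequence $\xi_1<\xi_2<\dots$ such that the function
\[
m(x)=\sum_l\vartheta(x-\xi_l)-\kappa
\]
satisfies $m(\xi_j)=j-\frac12$, and $m+\kappa$ is a profile with
polynomial part $q_1+\kappa$.
\end{lem}

\begin{proof}
The sum of the first $p$ equations is $\mathcal P_p=p\kappa$, where
\[
\mathcal P_p=\sum_{j\le p<l}\vartheta(\xi_j-\xi_l)
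\asymp\sum_{j\le p<l}e^{\xi_j-\xi_l}.
\]
Let $V(x)=\int_{-\infty}^x\vartheta$. For $R$ points minimize the strictly
convex proper function
$\sum_{j<l}V(\xi_j-\xi_l)+\kappa\sum_j\log\cosh\xi_j$. At the minimum
\[
\sum_l\vartheta(\xi_j-\xi_l)+\kappa\tanh\xi_j=j-\tfrac12 .
\]
So the points increase, they are symmetric about $0$, and
$\mathcal P_p=-\kappa\sum_{j\le p}\tanh\xi_j\le p\kappa$.

If $[\xi_p,\xi_p+1]$ contains $r$ points, this inequality at the middle one
gives $r^2\le C(p+r)$. Hence $\xi_j-\xi_p\ge c\sqrt j-C_p$ for $j\ge p$,
uniformly in $R$. In particular $\xi_1\to-\infty$ as $R\to\infty$. If
$\xi_p-\xi_1$ stays bounded, then $\mathcal P_p\to p\kappa$, while
$\mathcal P_p\le C_pe^{\xi_p-\xi_{p+1}}$. So $\xi_{p+1}-\xi_1$ stays
bounded too. By dominated convergence a subsequential limit of
$(\xi_j-\xi_1)$ solves the infinite system.

For $\xi_p\le x\le\xi_{p+1}$ we have
$m'(x)\asymp\sum_le^{-|x-\xi_l|}\ge c\sqrt{\mathcal P_p}$. Thus
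$m'\ge c\sqrt m$ for large $x$. It follows that $m\asymp x^2$ at $+\infty$
and that $\re m'\ge c\re x$ in a thin strip.

Let $\NN(x)$ be the number of $\xi_j\le x$. For $x>\xi_1$ the functions
$\NN-m$ and $(\NN-m)^2-\frac1{12}$ are periodic functions of $m$ with mean
zero. Expand them in $e^{2\pi irm}$, $r\ne0$, and move the path of
integration up or down according to the sign of $r$. We obtain the
following property.
\begin{itemize}
\item[$(*)$] The integral of either function against a function that is
holomorphic in a strip and is $O(e^{-c|x-X|})$ there is exponentially
small as $X\to+\infty$.
\end{itemize}

We have $m-\Th*m=\Th*(\NN-m)-\kappa$. By $(*)$ this function tends to
$-\kappa$ at $+\infty$, and its derivative decays exponentially at both
ends of a strip. By \eqref{symb} the function $s^2/(1-\hat\Th)-s^2$ is
holomorphic and exponentially decaying near the imaginary axis. Therefore
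$m'''$ decays exponentially, and $m+\kappa$ is a profile.

After a translation $m$ is asymptotic to $q=Ax^2/2+b$ with
$Am_2/2=\kappa$. Here $m_r$ are the moments of $\Th$. By \eqref{symb},
\[
\frac{m_2}2=\frac{\al_{12}\al_{13}\al_{14}}{2\pi},\qquad
m_4=\frac{m_2}2\Big(4\pi^2-\sum_{b\ne1}\al_{1b}^2\Big),
\]
so $A=A_1$. Identity \eqref{vir} for $f=\NN$ reads
$\frac12m^2-\frac12(\NN-m)^2=-J_\Th[\NN]$. Integrate it against
$\Th(x-X)$. The right-hand side becomes a quadratic form in $\NN$ with the
holomorphic kernel $-\frac12\Th'(t-u)(\vartheta(t-X)-\vartheta(u-X))$. So
$(*)$ applies to both sides and gives the identity of polynomials
$\frac12q^2-\frac1{24}=-J_\Th[q]$. At $x=0$ this is
\[
\tfrac12b^2-\tfrac1{24}=\tfrac12\big(b^2+Abm_2+A^2m_4/24\big).
\]
Hence $b=b_1$.
\end{proof}

Let $m(x_*)=0$. Let $\gamma_\pm$ go from $x_*$ to $x_*\pm ic$ and then
horizontally to $+\infty$. By the residue theorem, for a decaying
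holomorphic function $F$,
\begin{equation}\label{edgesum}
\sum_jF(\xi_j)=\int_{x_*}^\infty F\,dm
-\sum_\pm\int_{\gamma_\pm}\frac{F\,dm}{1+e^{\mp2\pi im}} .
\end{equation}
Choose a real profile $n_1$ with polynomial part $q_1$. By \eqref{edgesum}
the functional
\[
\Lambda(F)=\sum_jF(\xi_j)-\int F\,dn_1
\]
is given by a measure with exponentially decaying density, and so extends
to polynomials. We have $\Lambda(1)=0$, since the two contour integrals
then cancel. Adding a multiple of $\Th$ to $n_1$ we also arrange that
$\Lambda(x)=0$.

\subsection{Junction}
Define kernels $G,\Ga$ and numbers $\la,\la'$ by
\[
\hat G=\frac{[\al_{13}][\al_{14}]}{[\al_{23}][\al_{24}]},\quad
\hat\Ga=\frac{\hat G}{1-\hat G}=\frac{[\al_{13}][\al_{14}]}{[\al_{12}][2\pi]},\quad
\la=\frac{2\pi k\de_2}{\al_{23}\al_{24}},\quad
\la'=\frac{k\de_2}{\al_{12}} .
\]

\begin{lem}\label{junction}
There is a real analytic function $Y$ such that $M=\log(1+e^Y)$ is a
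profile with polynomial part $\la x$ and
\begin{equation}\label{tba}
Y=\la'x-\Ga*M .
\end{equation}
The function $n_2$ with the symbol $-\hat M/(2\pi[\al_{12}])$ is a real
profile in the strip $|\im x|<\al_{12}/2+c$. Its polynomial part is $q_2$.
\end{lem}

\begin{proof}
Put $L=M-Y=\log(1+e^{-Y})$. Since $\la=(1-\hat G(0))\la'$, equation
\eqref{tba} is equivalent to $Y=\la x-G*L$. For $0<a<b$ the Fourier
transform of $\sinh a\omega/\sinh b\omega$ is positive. So $G>0$ and
$\int Ge^{c|x|}dx<1$ for small $c$.

Therefore $Y\mapsto\la x-G*L$ is a contraction of the space of functions
$\min(\la x,\la'x)+O(e^{-c|x|})$ with the weighted supremum metric. Its
fixed point extends to a strip and has bounded derivative there. Hence
$M$ is holomorphic in a thinner strip and is a profile. The kernel with
the symbol $1/[\al_{12}]$ is $\chi(2\pi x/\al_{12})/\al_{12}$, so $n_2$ is
a profile in the stated strip.

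Write $\hat M=\la s^{-2}+I+O(s)$. At $+\infty$ we have
$\int_{-\infty}^xM\,dY=Y^2/2+\pi^2/6+o(1)$. By \eqref{tba} and \eqref{vir}
this integral equals $\la'\int_{-\infty}^xM+J_\Ga[M]$. The constant terms
of the polynomial parts give
$\pi^2/6=\la'I+\frac14\la^2\int x^2\Ga\,dx$, that is,
\[
I=\frac{\pi^2}{6\la'}
-\frac\la{48}\big(4\pi^2+\al_{12}^2-\al_{23}^2-\al_{24}^2\big).
\]
Since $A_2=-\la/(2\pi\al_{12})$, we get
$s\hat n_2=A_2s^{-2}+b_2+O(s)$.
\end{proof}

Put $n_3(x)=q_3(x)-n_1^\vee(-x)$ and $n_4(x)=q_4(x)-n_2^\vee(-x)$. Then
each $n_a$ is a real profile with polynomial part $q_a$. The profile
$\phi_a=\chi*n_a$ is holomorphic in a strip wider by $\pi$ on each side.

\section{Asymptotics of the Bethe roots}\label{S4}

\subsection{Counting function}
Let $\si_1=2\pi,\si_2,\si_3,\si_4$ be the elementary symmetric functions
of $\de_1,\dots,\de_4$. Put
\[
\mu=\sqrt{2\si_4\hat N/k},\qquad X_a=\eps_a\mu/\de_a,\qquad
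\tau_a=X_a+i\eps_a\de_a/2 .
\]
Then $X_1<X_2<0<X_4<X_3$. A quantity is {\it negligible} if it is
$O(e^{-c\mu})$. The sign $\doteq$ means equality up to a negligible
term. We write $f^*(t)=\overline{f(\bar t)}$.

\begin{lem}\label{sumq}
We have $\sum_aq_a(t-\tau_a)=N$.
\end{lem}

\begin{proof}
The number $A_a(t-\tau_a)^2/2$ is the residue at $z=\eps_a\de_a$ of
\[
-\frac{k\,(zt-\mu-iz^2/2)^2}{2z\prod_b(z-\eps_b\de_b)} .
\]
So the sum of these four numbers is $k\mu^2/2\si_4+k/8=\hat N+k/8$. By
\eqref{b}, $\sum b_a=-\frac1{12k}\sum\Delta_a^{-1}-k/12$.
\end{proof}

Fix $c_0>0$, small compared with the widths of the strips in Section
\ref{S3}. Then fix a sufficiently small $\rho>0$. The values
\[
\re t=X_1+\rho\mu,\quad X_2+\rho\mu,\quad X_4-\rho\mu,\quad X_3-\rho\mu
\]
divide the plane into two {\it edge zones}, two {\it junction zones} and
the {\it central zone}. Define
\[
n(t)=\sum_an_a(t-\tau_a),\qquad \phi(t)=\sum_a\phi_a(t-\tau_a).
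\]
In such sums a profile centered to the left of the zone of $t$ is replaced
by its polynomial part, and a profile centered to the right is replaced by
zero. The expressions for adjacent zones differ negligibly on overlaps of
length proportional to $\mu$. We have
$\phi(t+i\pi)-\phi(t-i\pi)=2\pi in(t)$. By Lemma \ref{sumq},
$n(t)=N-n^\vee(-t)$, so it suffices to treat the left half of the plane.

In the left junction zone write $t=x-i\de_1/2$. Evaluate $Y,L,M$ at
$x-X_2$, and put $\tilde n=n^*(t+i\de_1)$. Then $n$ and $\tilde n$ are the
functions $q_1(x-X_1)+n_2(x-X_2\pm i\al_{12}/2)$.

\begin{lem}
These functions of $x$ satisfy, for every real $\mu$,
\begin{equation}\label{cont}
2\pi i(n-\tilde n)=M,\qquad Y=kt+2\pi iK_-*\tilde n,\qquad
2\pi in=kt+2\pi iK_+*\tilde n+L .
\end{equation}
\end{lem}

\begin{proof}
The first equation is the definition of $n_2$. By \eqref{symb} the term
$n_2$ contributes $-\Ga*M$ to $2\pi iK_-*\tilde n$. The term $q_1$
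contributes $k\de_1(x-X_1)/\al_{12}+ik\de_1/2$, and adding $kt$ to this
we get $\la'(x-X_2)$. So the second equation is \eqref{tba}. The third
follows from the first two.
\end{proof}

The polynomial part of the last equation is
$2\pi in=kt+2\pi iK*n^*$. This holds in the central zone.

\subsection{Approximate roots}
Outside the edge zones let $\CC$ be the curve $\im n=0$. In the left
junction zone $\re n'\asymp\mu$ and $\im n'=O(1)$. So by \eqref{cont} the
curve lies above the line $\im t=-\de_1/2$ at a height $\asymp M/\mu$. We
take $\rho$ so small that the height is less than $c_0/4$ for
$\re t\le X_2+2\rho\mu$. In the central zone
\[
\im n(x+iv)=r(x)\Big(v+\frac{\de_1}2\Big)-\frac{\la(x-X_2)}{4\pi},\qquad
r(x)=\sum_{a=1,2}A_a(x-X_a).
\]
The affine function $r$ equals $A_1(X_2-X_1)$ at $X_2$ and
$A_3(X_3-X_4)$ at $X_4$. Hence $r\asymp\mu$. Together with reflection this
shows that in the central zone $\CC$ stays at a distance at least $c$ from
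the boundary of $\mathbb S$. We continue $\CC$ through the edge zones
along the boundary lines.

Outside the edge zones define $t_j^\circ\in\CC$ by
$n(t_j^\circ)=j-\frac12$. In the left edge zone put
$t_j^\circ=\tau_1+\xi_j+i\eta_j$, where
\begin{equation}\label{eta}
2\eta_j=\big|\res_{w=-i\de_1}D\big|\;e^{k(X_1+\xi_j)}
\prod_{l\ne j}|D(\xi_j-\xi_l-i\de_1)|
\end{equation}
and $l$ runs over the whole sequence of Lemma \ref{edge}. The spacing of
this sequence is $\asymp(1+|\xi_j|)^{-1}$, so the logarithm of the product
is $O(1+|\xi_j|)$. Hence $\eta_j$ is negligible for small $\rho$. In the
right edge zone use reflection. By Lemma \ref{sumq} the numberings agree,
and we obtain $N$ points of $\mathbb S$. The real parts of consecutive
points differ by at least $c/\mu$ and at most $C$.

\begin{lem}\label{sum}
Let $F$ be holomorphic and $O((\mu+|t|)^C)$ in a neighborhood of $\CC$ of
fixed width. Then
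\[
\sum_jF(t_j^\circ)\doteq\int_\CC F\,dn
+\Lambda\big(F(\tau_1+\cdot)\big)+\Lambda^\vee\big(F(\tau_3-\cdot)\big).
\]
\end{lem}

\begin{proof}
Use the residue formula \eqref{edgesum} in each zone, with $n$ in place of
$m$ outside the edge zones. Let the vertical sides pass midway between
roots. Their contributions cancel up to negligible terms. On
$\CC\pm ic$ outside the edge zones $e^{\pm2\pi in}$ is negligible.
\end{proof}

\begin{lem}\label{prod}
Let $Q(t)=\prod_l(1-e^{t-t_l^\circ})$ and
$X_1+\rho\mu/2<\re t<X_3-\rho\mu/2$. Between $\CC$ and $\CC+2\pi i$, at a
distance at least $c$ from both, $\log Q(t)\doteq\phi(t-i\pi)$. Near $\CC$,
\[
\log\frac{Q(t)}{1+e^{2\pi in(t)}}\doteq\phi(t-i\pi).
\]
In the last formula the root nearest to $t$ is assumed to be defined by the
same expression for $n$, or to be at a distance at least $c/\mu$ from $t$.
\end{lem}

\begin{proof}
Apply Lemma \ref{sum} to $F(u)=\log(1-e^{t-u})$. Up to negligible terms
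this function is affine near $\tau_1$ and zero near $\tau_3$. So the edge
terms are negligible, and integration by parts gives the first formula.

For $t$ near $\CC$ repeat the residue computation for $\partial_tF$. Its
pole $u=t$ contributes $\partial_t\log(1+e^{2\pi in(t)})$. It remains to
integrate in $t$ from a point above $\CC$.
\end{proof}

\subsection{Comparison with the exact solution}

\begin{thm}\label{roots}
The solution of \eqref{log} satisfies $t_j\doteq t_j^\circ$. The ratio of
the distances from $t_j$ and $t_j^\circ$ to the boundary of $\mathbb S$ is
$\doteq1$.
\end{thm}

\begin{proof}
First we show that $t^\circ$ solves \eqref{log} up to negligible terms.
The function $B$ built from $t^\circ$ is given by
$2\pi iB=kt+\sum_a\eps_a\log Q^*(t-i\eps_a\de_a)$. By Lemma \ref{prod},
\eqref{Kchi} and \eqref{cont}, we have $B\doteq n$ near $\CC$ in the
central zone, and
\begin{equation}\label{B}
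2\pi iB\doteq2\pi in-L-\log\big(1+e^{2\pi in-M}\big)
\end{equation}
in the left junction zone. At $t_j^\circ$ the last two terms cancel,
because $e^{-L}+e^{-M}=1$.

In the left edge zone $\im B(t_j^\circ)\doteq0$ by \eqref{eta}. Further,
$2\re E(x-i\de_1)=\vartheta(x)+1_{x>0}$ for $x\ne0$, and $\re E=\frac12$
on the imaginary axis. Hence
$2\re B(t_j^\circ)\doteq m(\xi_j)+j-\frac12=2j-1$.

Put $u=t-t^\circ$ and $\|u\|=\max|u_j|$. Use \eqref{mono} at $t^\circ$,
keeping only $|j-l|\le1$ and $\theta\le(1+\|u\|)^{-1}$. By Lemma \ref{pos}
all $u_j$ differ from one real number $u_0$ by $O(e^{-c\mu}(1+\|u\|))$.

The sum of the real parts of \eqref{log} gives $\sum v_j=0$. If $v_j\le0$,
then $|D(t_j-\bar t_l)|\ge c$ for all $l$, and $x_j\le CN$ by
\eqref{imeq}. Similarly $x_j\ge-CN$ if $v_j\ge0$. Therefore $\|u\|\le CN$
and $u_j\doteq u_0$.

Take an index $j_0$ with $\re t_{j_0}^\circ=O(1)$. The $K_{j_0l}$ are
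bounded on the segment from $t^\circ$ to $t$, so the equation with this
index gives $ku_0\doteq0$. This proves the first statement. Now
\eqref{imeq} shows that $\log|D(t_j-\bar t_j)|$ changes negligibly when
$t^\circ$ is replaced by $t$. This gives the second statement.
\end{proof}

\section{Jacobian}\label{S5}

\subsection{Schur complement}

\begin{lem}\label{inv}
We have $\|H^{-1}\|\le\mu^C$.
\end{lem}

\begin{proof}
Let $\|U\|=1$ and $\|HU\|=\epsilon\le1$. By \eqref{diss} all coordinates of
$U$ agree up to $\mu^C\sqrt\epsilon$. The row $j_0$ of $H$ then shows that
they are $O(\mu^C\sqrt\epsilon)$.
\end{proof}

We have $\det H=\prod_jB'(t_j)\cdot\det S$, where
\[
S=\diag\overline{B'(t_j)}-\Big(\sum_p\frac{K_{pj}K_{pl}}{B'(t_p)}\Big)_{j,l}.
\]
The matrix $S^{-1}$ is a block of $H^{-1}$. Put $d_j=m'(\xi_j)$ in the left
edge zone, use reflection in the right one, and put
$d_j=\overline{n'(t_j^\circ)}$ elsewhere. Let $K_0$ be the kernel with the
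symbol $\hat K(s)\hat K(-s)$. It is holomorphic for $|\im x|<\al_{13}$. Put
\begin{equation}\label{KK}
\KK(u,u')=K_0(u-u')-\int e^{-M}K(t-u)K(t-u')\,dt-(\text{reflected term}).
\end{equation}
The integral is taken along $\im t=-\de_1/2-c_0$, $\re t<X_2+\rho\mu$. Let
$u,u'$ be near $\bar\CC$. As they move to the right of $X_2$, the integral
decays exponentially. As they move to the left, $e^{-M}$ tends to $1$,
and by the residue theorem $\KK$ tends exponentially to $\Th(u-u')$.

\begin{lem}\label{schur}
We have $S\doteq\diag(d_j)-\big(\KK(\bar t_j,\bar t_l)\big)$. The ratio
$B'(t_j)/n'(t_j)$ equals $e^L$ in the left junction zone and $1$ in the
central zone, up to a factor $\doteq1$.
\end{lem}

\begin{proof}
The quantities $K_{jl}$ for $j\ne l$, $1/B'(t_p)$ and $K_{pp}/B'(t_p)$ are
$O(\mu^C)$. So both sides are negligible if $|\re(t_j-t_l)|>\rho\mu/4$. We
consider the remaining entries.

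If $\re t_j<X_1+2\rho\mu$, then $K_{pp}$ is real and exponentially large
for all relevant $p$. Expanding in $1/K_{pp}$ we get
$S_{jl}\doteq-K_{jl}-K_{lj}\doteq-\Th(\xi_j-\xi_l)$ for $j\ne l$, and
$S_{jj}\doteq\sum_{l\ne j}\Th(\xi_j-\xi_l)=m'(\xi_j)-\Th(0)$, as required.

In the rest of the left junction zone integrate
\[
\frac{K(t-\bar t_j)K(t-\bar t_l)}{1+e^{2\pi iB(t)}}
\]
around the rectangle $|\im t+\de_1/2|\le c_0$ whose vertical sides pass
between roots at a distance about $\rho\mu/2$ from $t_j$. On its boundary
\eqref{B} holds for the exact solution as well. So, up to factors
$\doteq1$,
\begin{equation}\label{two}
1+e^{-2\pi iB}=e^L(1+e^{-2\pi in}),\qquad
e^{-2\pi iB}=(e^L-1)(1+e^{-2\pi i\tilde n}).
\end{equation}
By the argument principle the only zeros of $1+e^{2\pi iB}$ inside are the
roots $t_p$. Up to negligible terms, $1/(1+e^{2\pi iB})$ equals $1$ on the
top side and $e^{-M}$ on the bottom side. This factor vanishes at the pole
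$s_j=\bar t_j-i\de_1$ of $K(t-\bar t_j)$. Hence that pole contributes only
if $j=l$.

Write $e^{-2\pi iB}=(t-s_j)g(t)$. The residue theorem gives the required
formula with $d_j$ replaced by
$\overline{B'(t_j)}-g(s_j)/2\pi i$. If \eqref{two} were exact, we would
have
\[
B'(t_j)=e^{L}n'(t_j),\qquad
g(s_j)=2\pi i\,\overline{(e^L-1)\,n'(t_j)},
\]
with $L$ taken at $t_j$, and the lemma would follow. To control the errors,
use $(t_j-s_j)g(t_j)=-1$ and $t_j-s_j\in i\mathbb R$. They give
\begin{gather*}
2\pi iB'(t_j)=-\frac1{t_j-s_j}-\frac{g'}g(t_j),\\
2\pi i\overline{B'(t_j)}-g(s_j)=\overline{\frac{g'}g(t_j)}
+\frac{g(s_j)/g(t_j)-1}{t_j-s_j}.
\end{gather*}
These expressions depend only on $t_j-s_j$ and on $g'/g$ along
$[s_j,t_j]$, and the ratio $g(s_j)/g(t_j)$ is bounded. By Theorem
\ref{roots} and \eqref{B}, the first quantity is known up to a factor
$\doteq1$ and the second up to a negligible term. This proves the lemma in
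the junction zone.

In the central zone $B\doteq n$. The same argument applies to a thin
neighborhood of $\CC$, which contains no poles of $K$.
\end{proof}

\subsection{Chains of Wiener--Hopf operators}
Let $I_1,\dots,I_r$ be consecutive intervals of lengths
$\ell_p\asymp\mu$. Let $W_p$ be the compression to $L^2(I_p)$ of the
operator $f\mapsto f-k_p*f$. We assume that $k_p$ is real, even,
holomorphic and exponentially decaying in a strip. We also assume that
$h_p=1-\hat k_p$ is positive on $i\mathbb R\setminus0$ and has a double
zero at $0$. Put
\[
\gamma_p=\frac1{2\pi}\int_{\mathbb R}\log h_p(i\omega)\,d\omega .
\]

To each of the $r+1$ endpoints attach a fixed Hilbert space. Let $W$ be the
direct sum of the $W_p$ and of the identity operators on these spaces. Cut
each interval at its midpoint and regard each half as a part of a half-line
attached to its endpoint. In this way the total space becomes a subspace of
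a space independent of $\ell=(\ell_p)$. On the intervals let $w$ be
multiplication by $e^{-\epsilon d}$, where $d$ is the distance to the
nearest endpoint. On the attached spaces let $w=1$.

\begin{lem}\label{WH}
Let $\epsilon>0$ be small and $\mathcal A=W+wRw$, where $R$ differs from a
fixed trace class operator by an operator of negligible trace norm. Then
\[
e^{-\sum\gamma_p\ell_p}\det\mathcal A\doteq\Pi(\ell),
\]
where $\Pi$ is a polynomial of degree at most one in each $\ell_p$. If
$\varsigma=\min(1,\|\mathcal A^{-1}\|^{-1})$, then the modulus of the
left-hand side lies between $\mu^{-C}\varsigma^C$ and $\mu^C\varsigma$.
\end{lem}

\begin{proof}
Consider one interval $[0,\ell]$. The function $h(s)(s^2-1)/s^2$ is
positive on the imaginary axis. Take its Wiener--Hopf factorization and
multiply one factor by $s/(s+1)$. We get $h(s)=h_+(s)h_+(-s)$ with
$h_+=1+\hat a$ and $1/h_+=1+\hat v$. The functions $a,v$ are real, are
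supported on $[0,\infty)$ and are smooth there. Moreover $a$ and
$v-v_\infty$ decay exponentially for some constant $v_\infty$, and
$a(0)=\lim_{s\to+\infty}s\log h_+(s)=\gamma$.

Let $V$ be the compression of $f\mapsto f+a*f$. Then $W-V^*V$ has the
kernel $\int_\ell^\infty a(z-x)a(z-y)\,dz$, which we include in $wRw$.
Since $V-1$ is a Volterra operator, its regularized determinant $\det_2V$
equals $1$. Therefore, see \cite[Chapter 9]{Si},
\[
\det V^*V=\exp\operatorname{tr}(V+V^*-2)=e^{\gamma\ell}.
\]
The kernel of $(V^*V)^{-1}-1$ is
\[
v(|x-y|)+\int_0^{\min(x,y)}v(x-z)v(y-z)\,dz .
\]
So, up to a negligible operator, $w(V^*V)^{-1}w$ is a fixed bounded
operator plus $\ell v_\infty^2$ times a fixed operator of rank one at the
right endpoint.

Hence $e^{-\sum\gamma_p\ell_p}\det\mathcal A=\det(1+T)$, where
$T\doteq T_0+\sum\ell_pT_p$ in the trace norm. Here $T_0$ is a fixed trace
class operator, and the $T_p$ are fixed and have rank at most one. The
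determinant is $O(\mu^C)$ on the trace norm ball of radius one around $T$.
By the Cauchy estimate the negligible term changes it negligibly. This
proves the first statement.

All singular values of $1+T$ are $O(\mu)$. All but a bounded number of them
lie in $[1/2,2]$, and the product of the latter is $\asymp1$. The identity
$(1+T'T'')^{-1}=1-T'(1+T''T')^{-1}T''$ shows that the least singular value
is comparable to $\varsigma$ up to a factor $\mu^C$. This proves the second
statement.
\end{proof}

\subsection{Determinant of the Schur complement}

\begin{thm}\label{det}
With a constant independent of $N$,
\[
\log|\det S|\doteq\sum_j\log|d_j|
-\frac{\si_1\si_2-\si_3}{12\si_4}\,\mu+\log\mu+\const .
\]
\end{thm}

\begin{proof}
For a complex measure $\nu$ consider the operator
\[
f\mapsto f-\int\KK(\cdot,u)f(u)\,d\nu(u)
\]
on the space of square integrable holomorphic functions on a neighborhood
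of the paths used below. By Lemmas \ref{inv} and \ref{schur}, up to a factor
$\doteq1$ the number $\det S/\prod d_j$ is its determinant for the measure
with masses $1/d_j$ at the points $\overline{t_j^\circ}$. For this measure
the inverse operator has norm $O(\mu^C)$. Hence a perturbation of
negligible trace norm preserves this bound and changes the determinant by a
factor $\doteq1$.

Apply the residue formula of Lemma \ref{sum} to $F/n'$, and to $F/m'$ in
the edge zones. It replaces $\nu$ by $du$ along $\bar\CC$ from
$\bar\tau_1$ to $\bar\tau_3$, plus two fixed exponentially decaying
measures at the ends, plus a negligible measure. Next deform $\bar\CC$ into
the path that follows $\im u=\de_1/2$ for $\re u<0$, then a vertical
segment, and then $\im u=-\de_3/2$. Restriction to the support of the
resulting measure gives an operator $\mathcal A$ on $L^2$ with the same
determinant and with $\|\mathcal A^{-1}\|\le\mu^C$.

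This operator has the form required in Lemma \ref{WH}. The endpoints are
$X_1,X_2,0,X_4,X_3$ and the kernels are $\Th,K_0,K_0,\Th^\vee$. The
attached spaces are the $L^2$ spaces of the two end measures and of the
vertical segment. The rest of the kernel is a sum of five fixed smooth
kernels, each decaying exponentially away from one endpoint, and of a
negligible smooth kernel. The same five kernels define $\mathcal A$ for
independent lengths $\ell_1,\dots,\ell_4$. We determine $\Pi(\ell)$ by
constructing null vectors.

At the left end $m'$ is a null vector, since
$m'(x)=\sum_l\Th(x-\xi_l)$. At the left junction
$\KK=K_+^TK_+-K_-^Te^{-M}K_-$, where $K_\pm$ act by convolution. Constants
are null vectors there, because $\hat K_-(0)=0$. Put
$\psi=\partial_\mu\tilde n$ and note that $dL/dY=-e^{-M}$. Differentiating
\eqref{cont} and its complex conjugate we get
\[
\partial_\mu n=K_+\psi-e^{-M}K_-\psi,\qquad
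\psi=K_+^T\partial_\mu n+e^{-M}K_-\psi .
\]
Since $K_+^T-1=K_-^T$, this gives $\psi=\KK\psi$.

For any $\ell_1,\ell_2$ we can therefore glue $m'/\de_1$ to
$\psi+\const$. We obtain a function $\psi_-$ annihilated by $\mathcal A$,
up to negligible terms, on the left half of the path. Reflection gives a
function $\psi_+$ on the right half. Near $u=0$,
\[
\psi_-=\sum_{a=1,2}\frac{A_a}{\de_a}(u-\bar\tau_a)=U_-+\beta u,\qquad
\psi_+=-\sum_{a=3,4}\frac{A_a}{\de_a}(u-\bar\tau_a)=U_+-\beta u .
\]
Here $\beta=A_1/\de_1+A_2/\de_2>0$. Differentiation of the identity of
Lemma \ref{sumq} in $\mu$ shows that the slopes are indeed opposite. It
also shows that $U_-+U_+=k\mu/\si_4$ for the actual lengths. In general
$U_-$ is an affine function of $\ell_1,\ell_2$ and $U_+$ is an affine
function of $\ell_3,\ell_4$. All four lengths have positive coefficients.

Join $U_+\psi_-$ to $U_-\psi_+$ near $0$ by the function
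\[
\Psi=U_-U_++\beta u\big(U_+-(U_-+U_+)\chi(u)\big).
\]
Then $\mathcal A\Psi\doteq-(U_-+U_+)g_0$, where
$g_0=\beta(u\chi-K_0*(u\chi))$ is fixed and decays exponentially. Choose a
bounded functional $\theta$ on $L^2$ of the vertical segment with
$\theta(1)=1$ and $\theta(u)=\theta(u\chi)=0$. Lemma \ref{WH} applied to
$\mathcal A+z\,g_0\otimes\theta$ gives a polynomial $\Pi(\ell,z)$ of degree
at most one in each of its five variables.

If $zU_-U_+=U_-+U_+$, this operator annihilates $\Psi$ up to a negligible
term. Then $\Pi(\ell,z)$ is negligible. As a rational function of $\ell$
that is exponentially small on an open cone, it vanishes. The polynomial
$U_-+U_+-zU_-U_+$ is irreducible and has degree one in each variable. So
$\Pi(\ell,z)$ is a constant multiple of it. The constant is not zero, since
$\|\mathcal A^{-1}\|\le\mu^C$ for the actual lengths. Thus for these
lengths $\Pi(\ell,0)$ is a nonzero constant times $\mu$.

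It remains to find $\sum\gamma_p\ell_p$. By \eqref{symb} and
\eqref{symb0} each $h_p(i\omega)$ is a ratio of products of factors
$1-e^{-\al|\omega|}$. Such a factor contributes $-\pi/6\al$ to $\gamma_p$.
The factor with $\al=|\al_{ab}|$ is present exactly between $X_a$ and
$X_b$, that is, on a length $\mu|\al_{ab}|/\de_a\de_b$. The denominators
have $\al=2\pi$ and occupy the total length $\mu\sum\de_a^{-1}$. Hence
$\sum\gamma_p\ell_p=-\pi\mu\si_2/6\si_4+\mu\si_3/12\si_4$.
\end{proof}

\section{Proof of the main theorem}\label{S6}

\subsection{Reduction to an integral}
Now let $Q(t)=\prod_l(1-e^{t-t_l})$ be built from the exact solution. By
\eqref{Z} and Theorem \ref{det},
\begin{equation}\label{Zsum}
\log|Z|\doteq\sum_j\zeta_j+\frac{\si_1\si_2-\si_3}{12\si_4}\,\mu-\log\mu+\const,
\end{equation}
where
\[
\zeta_j=\log\frac{|Q'(t_j)|^2}{4\pi^2|B'(t_j)d_j|}
-\sum_a(1-\n_a)\log|Q^*(t_j-i\eps_a\de_a)| .
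\]
Put
\begin{align*}
\Phi(t)={}&\phi(t+i\pi)+\phi(t-i\pi)
-\sum_a(1-\n_a)\,\phi^*\big(t+i\eps_a(\pi-\de_a)\big)\\
&-\n_1L(t-X_2+i\de_1/2)-\n_3L^\vee(X_4+i\de_3/2-t).
\end{align*}
Outside its junction zone each of the last two terms is replaced by its
affine asymptotics.

\begin{lem}\label{integral}
We have $\sum_j\zeta_j\doteq\re\int_\CC\Phi\,dn+\const$.
\end{lem}

\begin{proof}
Outside the edge zones Lemmas \ref{prod}, \ref{schur} and Theorem
\ref{roots} give $\zeta_j\doteq\re\Phi(t_j^\circ)$. Indeed, the factors
$|2\pi n'|^2$ in $|Q'|^2$ and in $4\pi^2|B'd_j|$ cancel. In the left
junction zone $B'$ contains the further factor $e^L$, and
$Q^*(t_j+i\de_1)$ contains the factor $1-e^{-M}=e^{-L}$.

Let $t_j$ be in the left edge zone. Since $\sum(1-\n_a)=2$, the
contribution of a root $t_l$ to $\zeta_j$ decays exponentially with
$|t_j-t_l|$. Also $4\pi\eta_jB'(t_j)\doteq1$. Hence
$\zeta_j-\n_1\log\eta_j$ is independent of $N$ up to a negligible term. By
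\eqref{eta}, $\zeta_j\doteq\n_1kX_1+\zeta_j^0$ with $\zeta_j^0$
independent of $N$.

Since $\la'(X_1-X_2)=kX_1$, in this zone we also have
$\Phi(\tau_1+x)=\n_1kX_1+\Phi^0(x)$ with $\Phi^0$ independent of $N$. The
estimate of the first paragraph holds with $\rho/2$ in place of $\rho$.
Comparing the two descriptions for $\rho\mu/2<\xi_j<\rho\mu$, we see that
$\zeta_j^0-\re\Phi^0(\xi_j)=O(e^{-c\xi_j})$. So the sum of these
differences over the zone is constant up to a negligible term.

The right edge is treated by reflection. This is legitimate because
$\phi(t)-\phi^\vee(-t)=Nt+\const$, so that $\Phi(t)-\Phi^\vee(-t)$ is
purely imaginary and independent of $t$. Finally apply Lemma \ref{sum} to
$\Phi$. Its edge terms do not depend on $N$, since $\Lambda(1)=0$.
\end{proof}

\subsection{Sum over pairs}
The function $\log|Z|$ is affine in $\n$. By reflection it suffices to
consider $\n=(0,0,0,2)$ and $\n=(0,0,2,0)$. Then $\Phi$ is a sum of shifted
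profiles $g(t-\tau)$ with $\re\tau\in\{X_1,\dots,X_4\}$. By Lemma
\ref{sumq}, $dn=\sum_bd(n_b-q_b)(t-\tau_b)$, and each summand decays at
$+\infty$. Put
\[
r_b(s)=s\hat n_b(s)=A_bs^{-2}+b_b+O(s).
\]
These Laurent series have real coefficients.

Consider the integral $\int g(t-\tau)\,d(n_b-q_b)(t-\tau_b)$. It is
negligible if $\re\tau>X_b$, and it is constant up to a negligible term if
$\re\tau=X_b$. If $\re\tau<X_b$, cut the path halfway between $\tau$ and
$\tau_b$. On each half one of the two factors may be replaced by a
polynomial. So up to a negligible term the integral is a polynomial in
$\tau_b-\tau$. For real $\tau_b-\tau$ the Parseval formula and a shift of
the contour identify this polynomial with
\[
\res_{s=0}e^{s(\tau_b-\tau)}\hat g(s)\,r_b(-s).
\]

Take $\n=(0,0,0,2)$ and put $\ell_{ab}=X_b-X_a$. We obtain
\begin{equation}\label{pairs}
\re\int_\CC\Phi\,dn\doteq\sum_{X_a<X_b}\res_{s=0}
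\frac{2\pi e^{s\ell_{ab}}}{s[2\pi]}\,C_{ab}(s)\,r_a(s)\,r_b(-s)+\const,
\end{equation}
where
\begin{align*}
C_{ab}={}&2\cos\pi s\,\cos\frac{(\eps_b\de_b-\eps_a\de_a)s}2\\
&-\sum_p(1-\n_p)\cos\Big(\eps_p(\pi-\de_p)+\frac{\eps_a\de_a+\eps_b\de_b}2\Big)s .
\end{align*}
Let $a\in\{1,2\}$ and $a'=3-a$. The addition formulas give $C_{12}=0$,
$C_{43}=-[\al_{13}][\al_{23}]$, and
\[
C_{a3}=-[\al_{13}][\al_{23}]\cos\frac{\al_{a4}s}2,\qquad
C_{a4}=-[\al_{a3}][\al_{a'4}]\cos\frac{\al_{a4}s}2 .
\]
If $C_{ab}=-[\al][\al']\cos(\al''s/2)$, then up to a constant the residue
in \eqref{pairs} is
\begin{equation}\label{one}
-\al\al'A_aA_b\,\ell_{ab}\Big(\frac{\ell_{ab}^2}6
+\frac{4\pi^2-\al^2-\al'^2}{24}-\frac{\al''^2}8
+\frac{b_a}{A_a}+\frac{b_b}{A_b}\Big).
\end{equation}

Put $w_a=1/(\al_{aa'}\al_{34}\al_{a4})$. For the pairs $a3$, $a4$, $43$
the factor before the parentheses is $k^2\mu$ times $-w_a$, $w_a$,
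$w_1+w_2$, respectively. We have $\ell_{a3}=\ell_{a4}+\ell_{43}$ and
$\al_{a3}+\al_{a'4}=2\pi$. So the sum of the expressions \eqref{one} is
\[
k^2\mu\sum_{a=1,2}w_a\Big(-\frac{\ell_{a4}\ell_{43}}3
+\frac{\al_{a3}\al_{a'4}}{12}+\frac{2b_4}{A_4}\Big).
\]
The three sums that occur here are
\[
\sum_aw_a\ell_{a4}\ell_{43}=\frac{\mu^2}{\de_4\si_4},\quad
\sum_aw_a\al_{a3}\al_{a'4}=-\sum_{b\ne4}\frac1{\al_{4b}},\quad
\sum_aw_a=-\frac{A_4}{k\de_4}.
\]
Using \eqref{b} we get
\begin{equation}\label{ans}
\re\int_\CC\Phi\,dn\doteq-\frac{k^2\mu^3}{3\de_4\si_4}
+\frac{\pi\mu}{6\de_4^2}+\const .
\end{equation}

Now take $\n=(0,0,2,0)$. Again $C_{12}=0$, and $C_{a3},C_{a4}$ are obtained
from the previous case by the exchange of $3$ and $4$. The general formula
gives $C_{43}=-[\al_{14}][\al_{24}]$. But $\Phi$ now also contains the
term $-2L^\vee$. By \eqref{tba}, $L=M+\Ga*M-\la'x$. Hence the profile
$L^\vee(-x)$ has the symbol $-[\al_{14}][\al_{24}]\hat\phi_4$, and this
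term changes $C_{43}$ into $+[\al_{14}][\al_{24}]$. Expression \eqref{one}
is odd in $\ell_{ab}$. So the whole sum is the previous rational expression
with $\de_3$ and $\de_4$ exchanged. Thus \eqref{ans} holds with $\de_3$ in
place of $\de_4$.

\subsection{End of the proof}
By \eqref{Zsum}, Lemma \ref{integral} and \eqref{ans}, for all $\n$,
\[
\log|Z|\doteq\sum_a\frac{\n_a}2\Big(-\frac{k^2\mu^3}{3\de_a\si_4}
+\frac{\si_1\mu}{12\de_a^2}+\frac{\si_1\si_2-\si_3}{12\si_4}\,\mu\Big)
-\log\mu+\const .
\]
Expanding both sides in powers of $\de_a$ one checks that
\[
\si_1\si_4/\de_a+\de_a(\si_1\si_2-\si_3)
=(\si_1-\de_a)\prod_{b\ne a}(\de_a+\de_b).
\]
The right-hand side is $8\si_4\mathfrak c_a$. Since
$k\mu^2=2\si_4\hat N$, we get
\[
\log|Z|\doteq-\frac{k\mu}{3\pi}\sum_a\frac{\n_a}{\Delta_a}
\Big(\hat N-\frac{\mathfrak c_a}k\Big)-\frac12\log\hat N+\const .
\]
Finally,
$k\mu=\pi^2\sqrt{2k\Delta_1\Delta_2\Delta_3\Delta_4}\,\hat N^{1/2}$. This
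gives \eqref{BHR} and proves Theorem \ref{main}. \qed

\end{document}
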